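\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Id{\mathrm{Id}}
\def\bq{\boldsymbol{q}}
\def\bp{\boldsymbol{p}}
\def\bQ{\boldsymbol{Q}}
\def\bP{\boldsymbol{P}}
\def\bF{\boldsymbol{F}}
\def\bX{\boldsymbol{X}}
\def\bY{\boldsymbol{Y}}
\def\bZ{\boldsymbol{Z}}
\def\by{\boldsymbol{y}}
\def\sD{\mathsf{D}}
\def\sT{\mathsf{T}}
\def\sI{\mathsf{I}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\sgn{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Long-Run Accuracy of Variational Integrators\\ in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper bounds the sampling error of the Geometric Langevin Algorithm for a fluid of $N$ particles at fixed density, with constants and a step-size restriction that do not depend on $N$. The particles move in dimension $d\ge3$ and interact through a uniformly smooth, bounded, finite-range energy density. If the integrator has order $p$ and the infinite-volume Gibbs state is strongly mixing in space, then the invariant measure of the algorithm is within $O(h^p+1/N)$ of that state, in total variation on every bounded window. Neither convexity nor weak coupling is assumed, and the dynamics need not have a spectral gap that is uniform in $N$. The theorem covers every temperature at low density and every density at high temperature. For the St\"ormer--Verlet method the exponent is shown to be optimal.
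\end{abstract}

\section{Introduction}

\paragraph{Overview}

The Geometric Langevin Algorithm (GLA) alternates a variational integrator with an exact Ornstein--Uhlenbeck step. Bou-Rabee and Owhadi \cite{BoOw} proved that its invariant measure is within $Ch^p$ of the Boltzmann--Gibbs measure, where $p$ is the order of the integrator. They presented this as a first step towards molecular systems. Their constant depends on the number of particles and on the rate of convergence to equilibrium. The later expansions and higher-order results in \cite{AbViZy,LeMaSt,ChChHoTr} also concern a fixed number of particles. Molecular dynamics relies on a stronger statement, for which there is numerical evidence \cite{Da,SiChCr}: a step-size that is accurate for a small sample of a fluid stays accurate for an arbitrarily large one. This paper proves that statement, with the full order $p$, for fluids with uniformly Lipschitz forces.

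The closest earlier results bound the error of averaged or low-dimensional observables in high dimension. Mean-field and weakly interacting models are treated in \cite{DuEb,BoSc,CaDuMoSt}. Chen, Cheng, Niles-Weed and Weare \cite{CCNW1} discovered a ``delocalization of bias'' for overdamped Langevin algorithms, which Lacker and Zhou \cite{LaZh} extended to targets with a dimension-free logarithmic Sobolev inequality. For second-order inertial schemes, \cite{CCNW2} obtains a marginal error of order $h$, up to logarithms of the dimension, when the potential is strongly convex and the interactions are weak or lie on a fixed sparse graph. All of these bounds rest on a contraction rate or a functional inequality that is uniform in the dimension.

A fluid has no such property. Particles change neighbors, and their number is conserved. Even for an ideal gas, a density wave in a box of side $L$ needs a time of order $L^2$ to relax. Moreover, discretization drives the system out of equilibrium \cite{SiChCr}. Driven conservative systems can have nonlocal steady states \cite{DeCaNa} and can separate into phases \cite{CaTa}. A separation on a very large scale would cause an error of order one while producing almost no entropy per particle, so an entropy estimate alone cannot exclude it.

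The proof combines two kinds of information. Small entropy production shows that each mesoscopic region is nearly in equilibrium at some random activity. Newton's third law, which the integrator obeys exactly, gives a balance of stress at all wavelengths, and this forces the activity to be the same everywhere. The fluctuations of GLA therefore have their equilibrium size up to the length $h^{-p/d}$. In dimension three or more, the errors from all smaller scales can then be summed without loss.

Several tools are borrowed. The use of entropy production and of the virial theorem follows work on hydrodynamic limits \cite{GuPaVa,Va,OlVa}. The twisted Fisher information is due to Villani \cite{Vi} and is used for splitting schemes in \cite{CaDuMoSt}. Testing a momentum equation against $\nabla\Delta^{-1}$ of the density is a device from compressible flow \cite{Li}. The comparison with the Gibbs state is a form of Stein's method \cite{ScSt}, combined with the block argument of Dobrushin and Shlosman \cite{DoSh}.

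\paragraph{Organization of the Paper}

The theorems are stated in \S\ref{Main} and their hypotheses in \S\ref{Prelim}. They are proved in \S\ref{Analysis}. Examples and a lower bound are given in \S\ref{Validation}. The Appendix proves two lemmas on Gibbs measures that do not involve the algorithm.

\paragraph{Limitations}

As in \cite{BoOw}, the force is globally Lipschitz, here with a constant independent of $N$. A smooth finite-range pair potential qualifies once it is switched off in regions that contain more than some fixed, arbitrarily large number of particles. Pair potentials without this cutoff, and singular potentials, are not covered. The mixing hypothesis excludes critical points and phase coexistence at the density being simulated, but allows them at all other densities. The friction is fixed. One step uses compactness, so the constants are not explicit.

\section{Main Results of Paper}\label{Main}

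\paragraph{Inertial Langevin}

Fix a dimension $d\ge3$, a density $\rho>0$ and a friction $\gamma>0$. Consider $N$ particles of unit mass on the torus $\T=\R^d/L\mathbb Z^d$, where $L\ge10$ and $V:=L^d=N/\rho$. The positions $\bq=(q_i)$ define a periodic counting measure $\omega$ on $\R^d$. Let $\tau_x\omega$ be this configuration seen from the point $x$. Given an energy density $u$, set
\[
u_x(\bq)=u(\tau_x\omega),\qquad U(\bq)=\int_\T u_x(\bq)\,dx,\qquad H=\tfrac12|\bp|^2+U,\qquad \bF=-\nabla U .
\]
The temperature is absorbed in $u$ and in the unit of time. The equations
\[
d\bq=\bp\,dt,\qquad d\bp=\bF(\bq)\,dt-\gamma\bp\,dt+\sqrt{2\gamma}\,d\boldsymbol W
\]
preserve the probability measure $\mu^N\propto e^{-H}$. Let $\mu$ denote the infinite-volume Gibbs state of density $\rho$, in which the particles carry independent standard Gaussian momenta.

\paragraph{Geometric Langevin Algorithm}

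Let $\theta_h$ be an explicit variational integrator of order $p$. Put $\alpha=e^{-\gamma h}$ and
\[
\psi_h(\bq,\bp)=\big(\bq,\ \alpha\bp+\sqrt{1-\alpha^2}\,\boldsymbol\xi\big),
\]
where $\boldsymbol\xi$ is a fresh standard Gaussian vector at each step. GLA is the Markov chain $\bX_{k+1}=\theta_h\circ\psi_h(\bX_k)$.

\paragraph{Properties of GLA}

Let $B_\ell$ be the open ball of radius $\ell$ about the origin. A measurable function of the unlabeled particles has \emph{range} $\ell\ge1$ if it depends only on the particles in $B_\ell$. Constants $c$, $C$, $h_c$ may depend on $d$, $\rho$, $\gamma$, $u$ and the integrator. \emph{They never depend on $N$ or $h$.} Write
\[
\delta=h^p+V^{-1}.
\]
The first result says that the algorithm does not pile particles up.

\begin{theorem}[Stability]\label{thm1}
Assume \ref{A1} and \ref{A2}. There is $h_c>0$ such that, for $h<h_c$ and every $N$, GLA has a unique invariant probability measure $\mu_h^N$. Time averages of $\mu_h^N$-integrable functions converge to their means almost surely, from every initial state. For every $k\ge1$,
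\[
\mu_h^N\Big[\Big(\sum_{q_i\in B_1}(1+|p_i|)^k\Big)^k\Big]\le C_k .
\]
\end{theorem}

Let $G_t$ be the kernel of $e^{t\Delta}$ on $\T$. For a function $g$ of the positions, define its average on the scale $r=\sqrt t$ by
\begin{equation}\label{gt}
g_t(x)=g_t(x,\omega)=\int_\T G_t(x-y)\,g(\tau_y\omega)\,dy .
\end{equation}
The second result excludes spurious phase separation.

\begin{theorem}[Homogeneity]\label{thm2}
Assume \ref{A1}, \ref{A2} and \ref{A3}. Let $g$ be a function of the positions with range $\ell$ and $|g|\le1+\omega(B_\ell)$. For $h<h_c$ and $1\le r=\sqrt t\le\delta^{-1/d}$,
\[
\mu_h^N\big[\,|g_t(0)-\mu(g)|^2\,\big]\le C_\ell\, r^{-d}.
\]
If $|g|\le1$, one can take $C_\ell=C\ell^{5d}$.
\end{theorem}

The main result is the following.

\begin{theorem}[Long-Run Accuracy]\label{thm3}
Assume \ref{A1}, \ref{A2} and \ref{A3}. For all $\ell,k\ge1$ there is $C_{\ell,k}$ such that, for all $h<h_c$ and all $N$ with $L\ge2\ell$,
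\begin{equation}\label{main}
|\mu_h^N(g)-\mu(g)|\le C_{\ell,k}\Big(h^p+\frac1N\Big)
\end{equation}
for every $g$ of range $\ell$ with $|g|\le\mathcal V:=1+\sum_{q_i\in B_\ell}(1+|p_i|)^k$. In particular, this bounds the total variation distance between $\mu_h^N$ and $\mu$ on $B_\ell$. If only $|g|\le\mathcal V^k$, the error is at most $C_{\ell,k,\varepsilon}(h^p+1/N)^{1-\varepsilon}$ for every $\varepsilon\in(0,1)$.
\end{theorem}

\paragraph{Implications}

The energy per particle, the pressure and the probability of any local event are covered by \eqref{main}. Pair correlations are covered by the last sentence of the theorem. The step-size needed for a given accuracy is thus independent of the size of the system. The term $1/N$ is the usual difference between ensembles, and is present for an ideal gas with exact dynamics. When $\theta_h$ is the St\"ormer--Verlet method, the stationary positions of GLA have the same law as those of the OBABO scheme, so the estimates for positions hold for that scheme too.

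\section{Preliminaries}\label{Prelim}

\begin{Assumption}[Potential Energy]\label{A1}
On configurations of $m$ points, $u$ is a symmetric function $u^{(m)}\in C^\infty(\R^{dm})$, with $u^{(0)}=0$. Moreover:
\begin{description}
\item[U1)] $u^{(m)}(q_1,\dots,q_m)=u^{(m-1)}(q_1,\dots,q_{m-1})$ whenever $|q_m|\ge1$;
\item[U2)] for each $k\ge0$, the Euclidean operator norm of $D^ku^{(m)}$ is bounded uniformly in $m$ and in the positions.
\end{description}
\end{Assumption}

By {\bf U1}, $u$ extends to all locally finite counting measures, and it is continuous in the vague topology. Integration in $x$ gives $|F_i|\le C$ and $\|\nabla^2U\|\le C$. The partial derivatives of $U$ of each order are bounded, and they vanish unless the particles involved are within distance $2$ of each other. The insertion energy
\[
W(x,\omega)=\int_{\R^d}\big[u(\tau_y(\omega+\delta_x))-u(\tau_y\omega)\big]\,dy
\]
is bounded and depends only on the particles within distance $2$ of $x$. On the torus, $\omega^i$ denotes $\omega$ with all periodic copies of particle $i$ removed, and $W_i=W(q_i,\omega^i)$. Then $U-W_i$ does not depend on $q_i$.

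\begin{Assumption}[Variational Integrator]\label{A2}
\begin{description}
\item[]
\item[V1)] $\theta_h$ consists of the updates $\bq\leftarrow\bq+a_jh\bp$, $\bp\leftarrow\bp+b_jh\bF(\bq)$ for $j=1,\dots,J$, with real constants satisfying $\sum a_j=\sum b_j=1$.
\item[V2)] For an integer $p\ge1$ and every smooth potential, the Taylor series in $h$ of $\theta_h$ agrees with that of the Hamiltonian flow through order $p$.
\end{description}
\end{Assumption}

This class contains the three integrators tested in \cite{BoOw}, as well as methods of arbitrarily high order \cite{Yo}. Let $\bar a_j=a_1+\dots+a_j$, and let $\bQ^j(s)$ be the positions at stage $j$ of $\theta_s(\bq,\bp)=(\bQ(s),\bP(s))$. Then $\bQ=\bQ^J$ and
\begin{equation}\label{stages}
\bQ^j(s)=\bq+s\bar a_j\bp+s^2\sum_{l<j}(\bar a_j-\bar a_l)b_l\bF(\bQ^l(s)),\qquad
\bP(s)=\bp+s\sum_jb_j\bF(\bQ^j(s)).
\end{equation}

The last hypothesis concerns equilibrium only. For a bounded set $\Lambda\subset\R^d$, let $U_\Lambda(\omega)=\int_{\Lambda+B_1}u(\tau_x\omega)\,dx$. For an activity $z\ge0$, the Markov kernel $\pi^z_\Lambda$ keeps the configuration outside $\Lambda$ and resamples it inside, from the Poisson process of intensity $z$ weighted by $e^{-U_\Lambda}$. A \emph{Gibbs measure} at activity $z$ is a probability measure preserved by every $\pi^z_\Lambda$. A \emph{cell} is a unit cube of the integer lattice.

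\begin{Assumption}[Strong Spatial Mixing]\label{A3}
There is an activity $\bar z>0$ with the following properties.
\begin{description}
\item[M1)] Let $\Lambda$ be a cube made of cells, and let $\omega,\omega'$ agree outside one cell $\mathsf c$. For every $\ell\ge1$, the restrictions of $\pi^{\bar z}_\Lambda(\cdot|\omega)$ and $\pi^{\bar z}_\Lambda(\cdot|\omega')$ to the cells of $\Lambda$ at distance at least $\ell$ from $\mathsf c$ differ by at most $C|\Lambda|e^{-c\ell}$ in total variation.
\item[M2)] The Gibbs measure $\mu$ at activity $\bar z$ has density $\rho$.
\end{description}
\end{Assumption}

Condition {\bf M1} makes this Gibbs measure unique; see the proof of Lemma~\ref{expansion}.

A \emph{test kernel} of range $\ell\ge1$ is a bounded measurable function $\phi(x,\omega)$ that vanishes for $x\notin B_\ell$ and depends only on the restriction of $\omega$ to $B_\ell$. Define
\[
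\sT\phi(\omega)=\sum_{x\in\omega}e^{W(x,\omega-\delta_x)}\phi(x,\omega-\delta_x),\qquad \sI\phi(\omega)=\int\phi(x,\omega)\,dx .
\]
For a probability measure $R$ on configurations with locally finite intensity, define the \emph{defect}
\[
\sD(R,z;\phi)=R(\sT\phi)-zR(\sI\phi).
\]
Two standard facts are used \cite{NgZe,De}. First, $R$ is a Gibbs measure at activity $z$ if and only if all its defects vanish; these are the Georgii--Nguyen--Zessin equations. Second, a translation-invariant Gibbs measure exists at every activity.

Two classical analytic estimates are also used. For $1<k<\infty$, the operator $\cR$ with Fourier symbol $\xi\otimes\xi/|\xi|^2$, set to zero at $\xi=0$, is bounded on $L^k(\T)$. The operator
\begin{equation}\label{maxreg}
f\mapsto\int_0^\infty\nabla^2G_t*f(\,\cdot+t)\,dt
\end{equation}
is bounded on $L^k(\R\times\T)$, by maximal regularity for the heat equation \cite{HiPr}. By scaling, neither norm depends on $L$.

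\section{Analysis of GLA}\label{Analysis}

\subsection{Stability}

Let $\nu_0$ be the law of $\psi_h(\bX)$ when $\bX$ is stationary. For $0\le s\le h$, let $\nu_s$ be the image of $\nu_0$ under $\theta_s$. Thus $\nu_h=\mu_h^N$.

\begin{lemma}\label{fixedN}
For $h<h_c$, GLA has a unique invariant measure, and time averages converge from every initial state. Each $\nu_s$ is invariant under translations and relabelings, satisfies $\nu_s(|p_i|^k)\le C_k$, and has finite entropy and Fisher information relative to $\mu^N$.
\end{lemma}

\begin{proof}
One step maps $p_i$ to $\alpha p_i+\sqrt{1-\alpha^2}\,\xi_i+O(h)$. Hence the chain is tight and has an invariant measure. In a stationary chain, $p_i$ is a standard Gaussian vector plus a term bounded by $Ch/(1-\alpha)\le C$.

By \eqref{stages}, $\partial\bQ(h)/\partial\bp=h(\Id+O(h^2))$ in operator norm. So for $h<h_c$ the map $\bp\mapsto\bQ(h)$, lifted to $\R^{dN}$, is a diffeomorphism. It follows that the lift of $\psi_h\theta_h\psi_h(\bq,\bp)$ is a diffeomorphic image of the two Gaussian vectors used. For fixed $N$ and $h$, the first two derivatives of this diffeomorphism and the derivative of its inverse are bounded uniformly in $(\bq,\bp)$.

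The two-step transition laws are therefore equivalent to Lebesgue measure. This gives uniqueness, hence the symmetries, and extends Birkhoff's theorem to every initial state. It also shows that $\nu_0$ is a mixture of laws with uniformly bounded Fisher information relative to Lebesgue measure. Convexity and the moment bound give finite Fisher information relative to $\mu^N$, and $\theta_s$ preserves this property. The entropy is finite by the logarithmic Sobolev inequality for $\mu^N$ at fixed $N$.
\end{proof}

From now on $(\bq,\bp)$ has law $\nu_0$ unless another law is named. All random objects below have joint laws that are invariant under translations and relabelings. For a random field $\Phi$ on $\T$, write
\[
\|\Phi\|_k^k=\E|\Phi(0)|^k=V^{-1}\,\E\int_\T|\Phi|^k .
\]
A random family $f=(f_i)_{i\le N}$ is \emph{moderate} if $\E|f_1|^k\le C_k$ for every $k$. Set $[\bq;f]=\sum_if_i\delta_{q_i}$ and $[\bq]=[\bq;1]$. Let $\langle x\rangle=1+|x|$ and $w(x)=\langle x\rangle^{-d-1}$, using the distance on $\T$. Then
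\[
w(x+y)\le w(x)\langle y\rangle^{d+1},\qquad \int_\T w\le C,\qquad G_{1/2}\le Cw,\qquad w\le Cw*G_1 .
\]

\begin{lemma}\label{displace}
Let $\bY$ be a random configuration, and let $\by$ and $f$ be moderate. For $1\le k<k'$,
\[
\|w*[\bY+\by;|f|]\|_k\le C\big(1+\|w*[\bY]\|_{k'}\big).
\]
\end{lemma}

\begin{proof}
Put $\tilde f_i=\langle y_i\rangle^{d+1}|f_i|$ and $1/b=1/k-1/k'$. At the origin the field on the left is at most
\[
\sum_iw(Y_i)\tilde f_i\le\Big(1+\sum_iw(Y_i)\Big)\Big(\sum_iw(Y_i)\tilde f_i^{\,b}\Big)^{1/b}.
\]
By the symmetries, the last sum has mean $\rho\,\E\tilde f_1^{\,b}\int w\le C$. Apply H\"older's inequality.
\end{proof}

The next lemma is the form in which Newton's third law is used.

\begin{lemma}\label{stress}
For positions $\bQ$ and $\bZ=\bQ+\by$ there is a matrix-valued measure $S$ on $\T$ such that
\[
\sum_iF_i(\bQ)\cdot a(Z_i)=\int\nabla a:dS
\]
for every smooth vector field $a$, and
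\begin{equation}\label{Sbound}
(w*|S|)(x')\le C\int_\T w(x'-x)\Big[|u_x(\bQ)|+\sum_i|\partial_iu_x(\bQ)|\,\langle y_i\rangle^{d+2}\Big]dx .
\end{equation}
The same holds if $F_i$, $u_x$ and $\partial_iu_x$ are replaced by their $m$th derivatives along a smooth curve $\bQ(s)$.
\end{lemma}

\begin{proof}
Translation invariance gives $\sum_i\partial_iu_x=-\nabla_xu_x$. Therefore
\[
\sum_iF_i\cdot a(Z_i)=-\int_\T\Big[\sum_i\partial_iu_x\cdot\big(a(Z_i)-a(x)\big)+u_x\operatorname{div}a(x)\Big]dx .
\]
Only particles with $|Q_i-x|\le1$ contribute. Write $a(Z_i)-a(x)$ as the integral of $\nabla a$ along the segment from $x$ with displacement $(Q_i-x)+y_i$. This defines $S$. The segment has length at most $\langle y_i\rangle$, which gives \eqref{Sbound}. The first identity of the proof may be differentiated along the curve, so the argument applies to the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
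Let $c_*=h/(1-\alpha)$ and $\bY=\bq+c_*\bp$. By \eqref{stages}, applying $\theta_h$ and then $\psi_h$ changes $\bY$ into
\[
\bY+\by+\sqrt{2\bar h}\,\boldsymbol\xi,\qquad \by=\bar h\sum_jc_j\bF(\bQ^j(h)),
\]
where $\bar h=c_*^2(1-\alpha^2)/2$ is comparable to $h$ and $|c_j|\le C$. Fix $k\ge2$ and let $M=\|w*[\bY]\|_k$, which is finite.

Consider a two-sided stationary chain, and mark quantities $m$ steps in the past with a superscript $(m)$. Put $t_m=1+m\bar h$ and $\Phi_m=\sum_iG_{t_m}(Y_i^{(m)})$. As $m\to\infty$, $\Phi_m\to\rho$ uniformly. For $m\ge1$, split
\[
\Phi_{m-1}-\Phi_m=(\Phi_{m-1}-\Phi_m')+(\Phi_m'-\Phi_m),\qquad \Phi_m'=\sum_iG_{t_m}(Y_i^{(m)}+y_i^{(m)}).
\]

The first terms are martingale differences. Realize the Gaussian vectors as Brownian increments. By It\^o's formula, the sum of these terms is a stochastic integral with quadratic variation
\[
2\int_1^\infty\sum_i|\nabla G_t(\tilde Y_i(t))|^2\,dt,
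\]
where $\tilde\bY(t)-\bY^{(m)}$ is moderate for $t_{m-1}\le t\le t_m$. We have
\[
|\nabla G_t|^2\le|\nabla G_{t-1/2}|^2*G_{1/2},\qquad \int_{1/2}^\infty\!\int_\T|\nabla G_t|^2\,dx\,dt\le\tfrac12G_1(0)\le C .
\]
By Lemma~\ref{displace}, the quadratic variation has $L^{k/2}$ norm at most $C(1+M)$. By the Burkholder--Davis--Gundy inequality, the martingale has $L^k$ norm at most $C(1+M)^{1/2}$.

For the second terms, apply Lemma~\ref{stress} with $a=\nabla G_{t_m}$, $\bQ=\bQ^j(h)$ and $\bZ=\bY+\lambda\by$. Integrating over $\lambda\in[0,1]$ and summing over $j$ gives
\[
\Phi_m'-\Phi_m=\bar h\int\nabla^2G_{t_m}:dS^{(m)}
\]
for a stationary sequence of measures $S^{(m)}$. By {\bf U2} and the Cauchy--Schwarz inequality, the bracket in \eqref{Sbound} is at most
\[
C+C\Big(\sum_iw(Q_i^j-x)\langle Z_i-Q_i^j\rangle^{2d+4}\Big)^{1/2}.
\]
Both $\bQ^j-\bY$ and $\bZ-\bQ^j$ are moderate, because the forces are bounded. Lemma~\ref{displace} with exponents $k/2$ and $k$ shows that $f^{(m)}=G_{1/2}*S^{(m)}$ satisfies $\|f^{(m)}\|_k\le C(1+M)^{1/2}$. Furthermore,
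\begin{equation}\label{discmax}
\Big\|\sum_{m\ge1}\bar h\,\nabla^2G_{1/2+m\bar h}*f^{(m)}\Big\|_k\le C_k\|f^{(1)}\|_k .
\end{equation}
To see this, apply \eqref{maxreg} to the piecewise constant interpolation of $G_{1/2}*f^{(m)}$. Replacing the time integral by the sum changes the convolution kernel by one of total mass at most $C$, since $\int_\T|\nabla^4G_t|\le Ct^{-2}$. The discrete convolution is thus bounded on $\ell^k(\mathbb Z;L^k(\T))$, uniformly in $L$ and $h$. Its kernel is summable for fixed $L$. Truncating the stationary sequence to a long interval, taking expectations and dividing by the length gives \eqref{discmax}.

Altogether $M\le C\|G_1*[\bY]\|_k\le C+C(1+M)^{1/2}$, so $M\le C_k$. Since $k$ is arbitrary, Lemma~\ref{displace} gives
\begin{equation}\label{moments}
\|w*[\bq+\by;|f|]\|_k\le C_k\qquad\text{for all moderate }\by,f\text{ and all }k .
\end{equation}
Take $\by=\bQ(h)-\bq$ and $f_i=(1+|P_i(h)|)^k$ to obtain the theorem.
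\end{proof}

\subsection{Entropy Production}

Define the energy error $E_s$ and the vector field $X_s$ by
\[
E_s=H\circ\theta_s-H,\qquad \partial_s\theta_s=\big((\bp,\bF)+X_s\big)\circ\theta_s .
\]
Every $\theta_s$ preserves volume, so $X_s$ is divergence-free.

\begin{lemma}\label{local}
The families $\bQ^j(s)-\bq$, $\bF(\bQ^j(s))$ and $\bP(s)$, and all their $s$-derivatives, are moderate for $0\le s\le h$. Moreover,
\[
\nu_s(|X_s|^2)\le CNh^{2p},\qquad \nu_0(|\nabla E_s|^2)\le CNh^{2p+2}.
\]
\end{lemma}

\begin{proof}
Suppose $\bQ-\bq$ and $f$ are moderate, and let $f_i'$ be the sum of $|f_l|$ over $|Q_l-Q_i|\le2$. Then
\[
\sum_i(f'_i)^k\le C\int_\T(w*[\bQ])\,(w*[\bQ;|f|])^k,
\]
so $f'$ is moderate by \eqref{moments}. Products of moderate families are moderate. The first claim follows from \eqref{stages} and the chain rule, by induction on $j$.

Next, $\nabla E_s=D\theta_s^T(\nabla H\circ\theta_s)-\nabla H$. The matrix $D\theta_s$ is a product of shears whose off-diagonal blocks are $sa_j\Id$ and $-sb_j\nabla^2U(\bQ^j(s))$. Hence all $s$-derivatives of $\nabla E_s$ are moderate, and so are those of $X_s\circ\theta_s$. By {\bf V2}, these two functions vanish at $s=0$ to orders $p+1$ and $p$ respectively. Taylor's formula gives the bounds.
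\end{proof}

Identify $\nu_s$ with its density and let $\sigma_s=(\sigma^q_s,\sigma_s^p)=\nabla\log\nu_s+\nabla H$.

\begin{lemma}\label{fisher}
For $h<h_c$ and $0\le s\le h$, we have $\nu_s(|\sigma_s|^2)\le CNh^{2p}$.
\end{lemma}

\begin{proof}
Put $a^2=\nu_0(|\sigma_0^q|^2)$, $b^2=\nu_0(|\sigma^p_0|^2)$ and $\eta=h^p\sqrt N$. Preservation of volume gives
\begin{equation}\label{score}
\sigma_s\circ\theta_s=D\theta_s^{-T}(\sigma_0+\nabla E_s),\qquad\text{so}\qquad \nu_s(|\sigma_s|^2)^{1/2}\le C(a+b+\eta).
\end{equation}
The Ornstein--Uhlenbeck operator is self-adjoint in $L^2(\mu^N)$. It commutes with $\nabla_{\bq}$, and with $\nabla_{\bp}$ up to the factor $\alpha$. Consequently, for $\bX$ with law $\nu_h$,
\[
\sigma_0(\psi_h\bX)=\E\big[(\sigma_h^q,\alpha\sigma_h^p)(\bX)\,\big|\,\psi_h\bX\big].
\]
Let $\mathcal Q(\sigma)=|\sigma^q|^2+\sigma^q\cdot\sigma^p+|\sigma^p|^2$. Jensen's inequality yields
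\[
\nu_0\big(\mathcal Q(\sigma_0)\big)\le\nu_0\big(\mathcal Q(\mathcal M(\sigma_0+\nabla E_h))\big),
\]
where, in operator norm,
\[
\mathcal M=\begin{bmatrix}\Id&0\\0&\alpha\Id\end{bmatrix}D\theta_h^{-T}
=\Id+h\begin{bmatrix}0&\sum_jb_j\nabla^2U(\bQ^j)\\-\Id&-\gamma\Id\end{bmatrix}+O(h^2).
\]
Thus $\mathcal Q(\mathcal M\sigma)\le\mathcal Q(\sigma)-h|\sigma^q|^2+Ch|\sigma^p||\sigma|+Ch^2|\sigma|^2$. With Lemma~\ref{local} this gives
\[
a^2\le C(b+\eta)(a+b+\eta)+Ch(a+b)^2 .
\]
For $h_c$ small, $a\le C(b+\eta)$.

The map $\theta_h$ raises the entropy relative to $\mu^N$ by exactly $\nu_0(E_h)$. The Ornstein--Uhlenbeck flow lowers it at a rate equal to $\gamma$ times the Fisher information in $\bp$. That information decreases along the flow and ends at $b^2$. By stationarity,
\[
\gamma hb^2\le\nu_0(E_h)=\int_0^h\nu_s(X_s\cdot\nabla H)\,ds=\int_0^h\nu_s(X_s\cdot\sigma_s)\,ds\le Ch\eta(a+b+\eta).
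\]
The second equality uses $\operatorname{div}X_s=0$. Hence $a+b\le C\eta$, and \eqref{score} completes the proof.
\end{proof}

\subsection{Balance of Stress}

Fix a smooth even probability density $\chi$ supported in $B_1$. Define the local density and the local virial by
\begin{align*}
n(\omega)&=\sum_{y\in\omega}\chi(y),\\
v(\omega)&=-\int_{\R^d}\Big[\sum_{y\in\omega}\partial_yu_x\otimes(y-x)\int_0^1\chi(x+\lambda(y-x))\,d\lambda+u_x\chi(x)\Id\Big]dx .
\end{align*}
Then $v(\tau_x\omega)=(\chi*S)(x)$, where $S$ is the measure of Lemma~\ref{stress} with $\bZ=\bQ=\bq$. The function $v$ is continuous and has range $3$. By {\bf U2},
\begin{equation}\label{vgrowth}
|v|\le C\big(1+\omega(B_3)\big)^{1/2}.
\end{equation}
The fields $n_t$ and $v_t$ are given by \eqref{gt}. Call $r=\sqrt t$ \emph{admissible} if $1\le r\le\delta^{-1/d}$. In that case $r\le L$, $h^p\le r^{-d}$ and $G_t\le Cr^{-d}$.

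\begin{lemma}\label{balance}
For each admissible $r$ there is $s\in[0,h]$ such that
\[
\big|\nu_s\big[(n_t(0)-\rho)\,(\cR:(n_t\Id+v_t))(0)\big]\big|\le Cr^{-d}.
\]
Moreover, $\nu_s[(n_t(0)-\rho)^2]$ varies by at most $Ch^p$ as $s$ ranges over $[0,h]$.
\end{lemma}

\begin{proof}
Let $K=(-\Delta)^{-1}(G_{2t}*\chi*\chi-1/V)$, and set
\[
A_0=\tfrac12\sum_{i,l}K(q_i-q_l),\qquad A_1=\bp\cdot\nabla A_0,\qquad A_2=D^2A_0[\bp,\bp]+\bF\cdot\nabla A_0 .
\]
Along the exact Hamiltonian flow, $\dot A_0=A_1$ and $\dot A_1=A_2$. There is no useful bound on $\nabla A_0$. The point of the proof is that only higher derivatives of $A_0$ enter the errors.

\emph{Step 1: bounds on derivatives.} For a multi-index $|\beta|\ge2$, convolution with $\partial^\beta K$ is a composition of two convolutions with $G_{1/2}$ and an operator bounded on every $L^k(\T)$, $1<k<\infty$, uniformly in $t\ge1$. Let $f$ be moderate and $\bQ=\bQ(s)$. By \eqref{moments}, $\partial^\beta K*[\bQ;f]=G_{1/2}*\Phi$ with $\|\Phi\|_k\le C_k$. Since
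\[
\sum_i|G_{1/2}*\Phi|^k(Q_i)\le\int_\T|\Phi|^k\;G_{1/2}*[\bQ],
\]
the family $\big(\sum_l\partial^\beta K(Q_i-Q_l)f_l\big)_i$ is moderate. It follows that $D^mA_0(\bQ)$, applied to $m\ge2$ moderate families, has mean $O(V)$. It also follows that $\nu_s(|\nabla^2A_0\,\bp|^2)\le CV$.

Next, $\nabla_iA_0(\bQ)=a(Q_i)$ with $a=\nabla K*[\bQ]$. By Lemma~\ref{stress},
\begin{equation}\label{forceterm}
\partial_s^m\big(\bF(\bQ^j(s))\big)\cdot\nabla A_0(\bQ(s))=\int\big(\nabla^2K*[\bQ]\big):dS .
\end{equation}
Here $\|w*|S|\|_2\le C$, by \eqref{Sbound}, \eqref{moments} and Lemma~\ref{local}. The same factorization of $\nabla^2K$ shows that \eqref{forceterm} has mean $O(V)$.

Now differentiate $A_0\circ\theta_s$ at least twice in $s$, or $A_1\circ\theta_s$ at least once, or $A_2\circ\theta_s$ any number of times. By \eqref{stages}, each term that contains only the first derivative of $A_0$ is a combination of the expressions \eqref{forceterm} with bounded coefficients. All these $s$-derivatives therefore have mean $O(V)$.

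\emph{Step 2: stationarity.} For $j=0,1$, the function $\frac d{ds}\nu_s(A_j)-\nu_s(A_{j+1})$ vanishes to order $p$ at $s=0$, by {\bf V2}. By Step 1 its $p$th derivative is $O(V)$, so the function itself is $O(h^pV)$. Put $b(s)=\nu_s(A_1)$. Stationarity gives $\nu_0(A_0)=\nu_h(A_0)$ and $b(0)=\alpha b(h)$. Hence
\[
O(h^{p+1}V)=\int_0^hb(s)\,ds=\int_0^h\Big(\frac{\alpha h}{1-\alpha}+h-s\Big)b'(s)\,ds .
\]
The weight lies between two positive constants. By the mean value theorem, $|\nu_s(A_2)|\le Ch^pV$ for some $s$.

Integration by parts in $\bp$ and Lemma~\ref{fisher} give
\[
\nu_s\big(D^2A_0[\bp,\bp]-\Delta A_0\big)=\nu_s\big(\sigma_s^p\cdot\nabla^2A_0\,\bp\big)=O(h^pV).
\]
Finally, direct computation and Lemma~\ref{stress} give
\[
\Delta A_0=-\int_\T(n_t-\rho)^2-N\Delta K(0),\qquad \bF\cdot\nabla A_0=-\int_\T(n_t-\rho)\,\cR:v_t .
\]
Since $|\Delta K(0)|\le Cr^{-d}$ and $\cR:(n_t\Id)=n_t-\rho$, the first claim follows.

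\emph{Step 3: dependence on $s$.} Let $\Psi=\int_\T(n_t-\rho)^2=-\sum_{i,l}\Delta K(q_i-q_l)$. By Step 1, $\nu_s(|\nabla\Psi|^2)\le CV$. Lemmas~\ref{local} and \ref{fisher} give
\[
\tfrac d{ds}\nu_s(\Psi)=\nu_s(\sigma_s^p\cdot\nabla_{\bq}\Psi)+\nu_s(X_s\cdot\nabla\Psi)=O(h^pV).\qedhere
\]
\end{proof}

\subsection{Local Equilibrium}

In this subsection $\bq$ has law $\nu$, the position marginal of any one of the $\nu_s$. Let $\bar\sigma_i=\nabla_i\log\nu+\nabla_iU$. This is a conditional expectation of the $i$th component of $\sigma_s^q$. By Lemma~\ref{fisher},
\begin{equation}\label{onepart}
\E|\bar\sigma_i|^2\le Ch^{2p},\qquad \nabla_i\big(\nu e^{W_i}\big)=\nu e^{W_i}\bar\sigma_i .
\end{equation}
Define the empirical measure and the empirical activity on the scale $r=\sqrt t$ by
\[
R_t=\int_\T G_t(y)\,\delta_{\tau_y\omega}\,dy,\qquad z_t=\sum_iG_t(q_i)e^{W_i}.
\]
Note that $R_t(g)=g_t(0)$.

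\begin{lemma}\label{defect}
If $r$ is admissible and $\phi$ is a test kernel of range $\ell$ with $|\phi|\le1$, then
\[
\E\,\sD(R_t,z_t;\phi)^2\le C\ell^{3d}r^{-d}.
\]
\end{lemma}

\begin{proof}
Write $\sD=\sD(\omega)$ for the defect. By \eqref{moments}, its $L^k$ norms are at most $C_k\ell^d$. We may therefore assume $\ell\le r/2$. Then $B_\ell$ contains at most one copy of each particle, and
\[
R_t(\sT\phi)=\sum_ie^{W_i}f(q_i,\omega^i),\qquad f(y,\omega)=\int G_t(y-x)\,\phi(x,\tau_{y-x}\omega)\,dx .
\]
Also $\int_\T f(y,\omega)\,dy=R_t(\sI\phi)$. The function $\tilde f=f-G_t\int_\T f$ has zero integral in $y$, and $|\tilde f|\le C\ell^dG_{2t}(y)$.

Removing particle $i$ changes $R_t(\sI\phi)$ by at most $C\ell^{2d}r^{-d}$. It changes $R_t(\sT\phi)$ and $\ell^dz_t$ by at most $C\ell^dr^{-d}\omega(q_i+B_{4\ell})$. Thus
\[
\sD=\sum_ie^{W_i}\tilde f(q_i,\omega^i)+O(\ell^{2d}r^{-d}z_t),
\]
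and \eqref{moments} gives
\begin{equation}\label{remove}
\E\sum_iG_{2t}(q_i)\,|\sD(\omega)-\sD(\omega^i)|^2\le C\ell^{4d}r^{-2d}.
\end{equation}
Consequently
\begin{equation}\label{D2}
\E\sD^2=\E\sum_ie^{W_i}\tilde f(q_i,\omega^i)\,\sD(\omega^i)+O(\ell^{3d}r^{-d}).
\end{equation}

The Gaussian $L^1$ Poincar\'e inequality \cite{Pi}, applied to a periodic function $m$, states that
\[
\inf_{a\in\R}\int_\T|m-a|\,G_{2t}\le Cr\int_\T|\nabla m|\,G_{2t}.
\]
Use it in the variable $q_i$, with $m=\nu e^{W_i}$ and the other particles fixed. Since $\tilde f$ has zero integral, \eqref{onepart} bounds the main term of \eqref{D2} by
\[
C\ell^dr\,\E\sum_iG_{2t}(q_i)|\bar\sigma_i|\,|\sD(\omega^i)|\le C\ell^drh^p\Big(\E\sum_iG_{2t}(q_i)\,\sD(\omega^i)^2\Big)^{1/2}.
\]
Replace $\omega^i$ by $\omega$ using \eqref{remove}. With $\varrho=\sum_iG_{2t}(q_i)$, H\"older's inequality gives
\[
\E[\varrho\sD^2]\le(\E\sD^2)^{2/3}(\E[\varrho^3\sD^2])^{1/3}\le C\ell^{2d/3}(\E\sD^2)^{2/3}.
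\]
As $h^p\le r^{-d}$, we obtain
\[
\E\sD^2\le C\ell^{4d/3}r^{1-d}(\E\sD^2)^{1/3}+C\ell^{3d}r^{-d}.
\]
The lemma follows because $\frac32(d-1)\ge d$ for $d\ge3$.
\end{proof}

The next lemma is deterministic. It says that a measure with small defects obeys the equation of state. Call a sequence of test kernels $\phi_m$ with ranges $\ell_m$ \emph{summable} if $\sum_m\ell_m^k\sup|\phi_m|<\infty$ for every $k$. The pressure $\cP(z)$ is defined in the Appendix.

\begin{lemma}\label{state}
There are $c,C>0$ with the following property. For each small $\varepsilon>0$ there are $\varepsilon'>0$ and a summable sequence $(\phi_m)$ as follows. Let $z\ge0$, and let $R$ have locally finite intensity and be within $\varepsilon'$ in total variation of its translates by vectors in $B_1$. Put $\zeta=|z-\bar z|$ and $\cD=\sum_m|\sD(R,z;\phi_m)|$. Then there is a real number $\kappa$, depending measurably on $(R,z)$, such that
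\begin{align}
&|R(n\Id+v)-(\cP(\bar z)+\kappa)\Id|\le\varepsilon\zeta+\cD,\label{s1}\\
&\sgn(z-\bar z)\,(R(n)-\rho)\ge c\zeta-\cD,\label{s2}\\
&|R(n)-\rho|\le C\zeta+\cD,\label{s3}\\
&\sgn(z-\bar z)\,\kappa\ge c\zeta,\qquad|\kappa|\le C\zeta.\label{s4}
\end{align}
\end{lemma}

\begin{proof}
The sequence $(\phi_m)$ is built by merging finitely many summable sequences and multiplying by constants. By Lemma~\ref{expansion}, each $g$ of finite range and at most linear growth has a summable sequence $(\phi^g_m)$ with
\begin{equation}\label{stein}
R(g)-\mu(g)=(z-\bar z)R(g')+\sum_m\sD(R,z;\phi^g_m),\qquad g'=\sum_m\sI\phi^g_m .
\end{equation}
The series for $g'$ converges uniformly, and $g'$ is bounded. Taking $g=n$ proves \eqref{s3}. For the other claims there are three cases.

\emph{Large $z$.} We have $n=\sT(\chi e^{-W})$ and $\omega(B_3)=\sT(1_{B_3}e^{-W})$. So $R(n)$ differs by a defect from $zR(\sI(\chi e^{-W}))$, which lies between $z/C$ and $Cz$. By \eqref{vgrowth},
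\begin{equation}\label{crude}
R(n)\le Cz+\cD,\qquad |R(v)|\le C(1+z)^{1/2}+\cD .
\end{equation}
For $z\ge z_1(\varepsilon)$ all claims hold with $\kappa=zR(\sI(\chi e^{-W}))-\cP(\bar z)$. In the remaining cases take $\kappa=\cP(z)-\cP(\bar z)$, which satisfies \eqref{s4} by Lemma~\ref{pressure}.

\emph{Small $\zeta$.} Let $g$ be $n$ or an entry of $v$, and let $\varepsilon_1>0$. Choose a partial sum $\tilde g$ of the series for $g'$ with $\sup|g'-\tilde g|\le\varepsilon_1$. Applying \eqref{stein} to $\tilde g$ gives $|R(\tilde g)-\mu(\tilde g)|\le C_{\varepsilon_1}\zeta+\cD$. Hence, for $\zeta\le\zeta_0(\varepsilon_1)$,
\[
|R(g)-\mu(g)-(z-\bar z)\mu(g')|\le3\varepsilon_1\zeta+\cD .
\]
A translation-invariant Gibbs measure $\mu'$ at activity $z$ satisfies the same inequality with $\cD=0$. So $|R(g)-\mu'(g)|\le6\varepsilon_1\zeta+\cD$. For $\varepsilon_1$ small, Lemma~\ref{pressure} gives \eqref{s1} and \eqref{s2}.

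\emph{The compact range $z\le z_1$, $\zeta\ge\zeta_0$.} Consider the following countable list of test kernels: $\chi e^{-W}$; the kernels $1_{B_\ell}e^{-W}$ for integer $\ell$; and the kernels $f_1(x)e^{-\omega(f_2)}$. Here $(f_1,f_2)$ runs over a countable dense set of pairs of nonnegative, continuous, compactly supported functions with $f_2>0$ on the support of $f_1$.

Suppose that $z_j\to z$ in the compact range, that all these defects of $(R_j,z_j)$ tend to zero, and that the $R_j$ are asymptotically translation-invariant. The means $R_j(\omega(B_\ell))$ are bounded, so a subsequence converges weakly to a translation-invariant $\mu'$ with finite intensity. For kernels of the third kind, $\sT\phi$ and $\sI\phi$ are bounded and continuous, so these defects vanish for $(\mu',z)$. By uniqueness of Laplace functionals all defects vanish, and $\mu'$ is a Gibbs measure. Moreover, $R_j(v)\to\mu'(v)$ by the uniform integrability that \eqref{vgrowth} provides. Also $R_j(n)\to\mu'(n)$, since $\sI(\chi e^{-W})$ is bounded and continuous. Take $c\le c_0/2$, with $c_0$ as in Lemma~\ref{pressure}. Since $\zeta\ge\zeta_0$, that lemma shows that \eqref{s1} and \eqref{s2} eventually hold along the subsequence, even with $\cD$ replaced by $0$.

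By contradiction, there are $\varepsilon'>0$ and finitely many kernels from the list such that \eqref{s1} and \eqref{s2} hold whenever their defects are at most $\varepsilon'$. If one of these defects exceeds $\varepsilon'$, the two inequalities follow from \eqref{crude} after all kernels are multiplied by a large constant.
\end{proof}

\subsection{Homogeneity}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We first show that for admissible $r$,
\begin{equation}\label{activity}
\mu_h^N\big[(z_t-\bar z)^2\big]\le Cr^{-d}.
\end{equation}
Fix a small $\varepsilon$ in Lemma~\ref{state}. The measure $R_t$ is within $C/r$ of its translates by vectors in $B_1$. So the lemma applies to $(R_t,z_t)$ once $r\ge C/\varepsilon'$. For smaller $r$, \eqref{activity} follows from \eqref{moments}.

Work under the measure $\nu_s$ chosen in Lemma~\ref{balance}. Applying Lemma~\ref{state} to each $\tau_x\omega$ makes $\zeta$, $\kappa$ and $\cD$ into random fields. By Lemma~\ref{defect}, $\|\cD\|_2\le C_\varepsilon r^{-d/2}$. By \eqref{s2} and \eqref{s4},
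\[
(n_t-\rho)\kappa\ge c\zeta^2-C\zeta\cD .
\]
The field $\cR:((\cP(\bar z)+\kappa)\Id)$ equals $\kappa$ minus its spatial mean, while $n_t-\rho$ has spatial mean zero. Lemma~\ref{balance}, the $L^2$ bound for $\cR$, \eqref{s1} and \eqref{s3} therefore give
\[
c\|\zeta\|_2^2-C\|\zeta\|_2\|\cD\|_2\le Cr^{-d}+C\big(\|\zeta\|_2+\|\cD\|_2\big)\big(\varepsilon\|\zeta\|_2+\|\cD\|_2\big).
\]
Here $c$ and $C$ do not depend on $\varepsilon$. For $\varepsilon$ small we conclude that $\|\zeta\|_2^2\le Cr^{-d}$. By \eqref{s3}, $\|n_t-\rho\|_2^2\le Cr^{-d}$. The second part of Lemma~\ref{balance} transfers this last bound from $\nu_s$ to $\nu_h=\mu_h^N$. Under $\mu_h^N$, \eqref{s2} and Lemma~\ref{defect} now give \eqref{activity}.

Finally, apply \eqref{stein} to $(R_t,z_t)$. By \eqref{activity} and Lemmas~\ref{defect} and \ref{expansion},
\[
\|g_t-\mu(g)\|_2\le Cr^{-d/2}\sum_m(\ell+m)^{3d/2}\sup|\phi^g_m| .
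\]
The sum is bounded in terms of $\ell$, and it is at most $C\ell^{5d/2}$ when $|g|\le1$.
\end{proof}

\subsection{Long-Run Accuracy}

Theorem~\ref{thm2} by itself gives a bias of order $\delta^{1/2}$. The full order comes from the next lemma. Let $\nu$ be the position marginal of $\mu_h^N$, and let $z_*=\rho\,\E e^{W_1}$.

\begin{lemma}\label{sharp}
Every test kernel $\phi$ of range $\ell$ with $|\phi|\le1$ satisfies $|\sD(\nu,z_*;\phi)|\le C\ell^C\delta$.
\end{lemma}

\begin{proof}
The defect is at most $C\ell^d$. So we may assume that $\ell\le L/2$ and that $t_*:=\delta^{-2/d}\ge2$. Let
\[
g(\omega)=\frac1{|B_\ell|}\int\phi(x,\tau_{-x}\omega)\,dx,\qquad \Pi(t)=\frac1V\,\E\sum_ie^{W_i}g_t(q_i,\omega^i).
\]
The function $g$ has range $2\ell$, and $|g|\le1$. By translation invariance,
\[
\sD(\nu,z_*;\phi)=|B_\ell|\,\big(\Pi(0+)-z_*\nu(g)\big).
\]
Since $\partial_tg_t=\Delta g_t$, integration by parts in $q_i$ and \eqref{onepart} give
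\[
|\Pi'(t)|=\Big|\frac1V\,\E\sum_ie^{W_i}\nabla g_t(q_i,\omega^i)\cdot\bar\sigma_i\Big|
\le Ch^p\Big(\frac1V\,\E\sum_i|\nabla g_t(q_i,\omega^i)|^2\Big)^{1/2}.
\]
For $t\le2$, use $|\nabla g_t|\le Ct^{-1/2}$. For $2\le t\le t_*$, replacing $\omega^i$ by $\omega$ changes $\nabla g_t$ by at most $C\ell^dt^{-(d+1)/2}$. Furthermore,
\[
\nabla g_t=\nabla G_{t/2}*(g_{t/2}-\mu(g)),\qquad |\nabla G_{t/2}|\le Ct^{-1/2}G_t .
\]
Hence
\[
\frac1V\,\E\sum_i|\nabla g_t(q_i,\omega)|^2\le\frac Ct\,\E\Big[(G_t*[\bq])(0)\,|g_{t/2}(0)-\mu(g)|^2\Big]\le C\ell^Ct^{-1-3d/8}.
\]
The last step uses H\"older's inequality with exponents $4$ and $4/3$, the bound $|g|\le1$, and Theorems~\ref{thm1} and \ref{thm2}. For $d\ge3$, the function $t^{-1/2-3d/16}$ is integrable at infinity. Therefore
\[
|\Pi(t_*)-\Pi(0+)|\le C\ell^Ch^p .
\]
Replacing $\omega^i$ by $\omega$ in $\Pi(t_*)$ costs at most $C\ell^d\delta$. By the semigroup property,
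\[
\Pi(t_*)=\E\big[z_{t_*/2}\,g_{t_*/2}(0)\big]+O(\ell^d\delta).
\]
The two factors have means $z_*$ and $\nu(g)$. By \eqref{activity} and Theorem~\ref{thm2}, their covariance is $O(\ell^C\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The measure $\nu$ is translation-invariant, and $\nu(n)=\rho$. So \eqref{s2} and Lemma~\ref{sharp} give $|z_*-\bar z|\le C\delta$. Applying \eqref{stein} to $(\nu,z_*)$ proves \eqref{main} for functions of the positions with $|g|\le1+\omega(B_\ell)$.

Now let $|g|\le\mathcal V$, and let $\bar g$ be the average of $g$ over independent standard Gaussian momenta. The preceding case applies to a multiple of $\bar g$, and $\mu(\bar g)=\mu(g)$. Given all positions, let $f$ be the conditional density of the momenta of the particles in $B_\ell$, relative to the Gaussian law $\mathcal N$. Taking marginals decreases Fisher information. The Gaussian Poincar\'e inequality for $\sqrt f$ and Lemma~\ref{fisher} thus give
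\[
\E\int(\sqrt f-1)^2\,d\mathcal N\le\tfrac12\,\mu_h^N\Big[\sum_{q_i\in B_\ell}|(\sigma_h^p)_i|^2\Big]\le C\ell^dh^{2p}.
\]
Write $f-1=(\sqrt f-1)(\sqrt f+1)$. The Cauchy--Schwarz inequality and Theorem~\ref{thm1} give $|\mu_h^N(g)-\mu_h^N(\bar g)|\le C_{\ell,k}h^p$. This proves \eqref{main}.

If $|g|\le\mathcal V^k$, truncate $g$ at the level $\delta^{-\varepsilon}$ and apply \eqref{main}. All moments of $\mathcal V$ are bounded under $\mu_h^N$ and under $\mu$, so the remainders are $O(\delta)$.
\end{proof}

\section{Validation}\label{Validation}

This section verifies the hypotheses for two families of fluids and shows that the exponent in Theorem~\ref{thm3} cannot be raised in general.

\paragraph{Widom--Rowlinson Fluid}

Let $\varphi\ge0$ be smooth and supported in $B_1$. For real $\beta$, put $u=\beta(1-e^{-\omega(\varphi)})$. This is a smooth version of the penetrable sphere model \cite{WiRo}. Since $|\nabla\varphi|^2\le C\varphi$, the gradient of $\omega(\varphi)=\sum_i\varphi(q_i)$ has norm at most $C\omega(\varphi)^{1/2}$. Its higher derivatives have bounded operator norms. Assumption~\ref{A1} follows from the chain rule.

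\paragraph{Pair Potentials}

Let $\mathsf v$ be a smooth even pair potential, of any sign and strength. Choose the unit of length so that it is supported in $B_{1/4}$. Let $\chi_0$ be a smooth probability density supported in $B_{1/4}$. Take $\varphi$ as above, with $\varphi\le1$ and $\varphi=1$ on $B_{1/2}$. Let $\Psi$ be smooth, compactly supported and equal to one on $[0,M]$. Put
\[
u=\tfrac12\,\Psi(\omega(\varphi))\sum_{i\ne j}\chi_0(q_i)\,\mathsf v(q_i-q_j).
\]
On the support of $\Psi$ only boundedly many particles enter the double sum, so Assumption~\ref{A1} holds. The energy $U$ equals $\sum_{i<j}\mathsf v(q_i-q_j)$ unless some unit ball contains more than $M$ particles.

\paragraph{Spatial Mixing}

Under Assumption~\ref{A1}, the conditional law of one cell has a density between $e^{-C_d\sup|u|}$ and $e^{C_d\sup|u|}$ relative to the Poisson law. The cell is empty with probability at least $1-Cz$. Its law depends on boundedly many other cells. Dobrushin's condition therefore holds for all $z$ when $\sup|u|$ is small, and for any $u$ when $z$ is small. Dobrushin's comparison theorem \cite[Theorem 8.20]{Ge} then gives {\bf M1}.

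In these ranges the Gibbs measure $\mu_z$ is unique, and hence weakly continuous in $z$. Its density $z\mu_z(e^{-W(0,\cdot)})$ is continuous and comparable to $z$. So Assumption~\ref{A3} holds for every $\rho$ at high temperature, and for small $\rho$ at every temperature.

\paragraph{Optimality of the Order}

\begin{proposition}
Assume \ref{A1} and \ref{A3}, and suppose that the force is not identically zero. Let $\theta_h$ be the St\"ormer--Verlet method. There are $c_1>0$ and an observable $g_1$, of finite range and polynomial growth, such that for small $h$ and all $N\ge h^{-2}$,
\[
\mu_h^N(g_1)-\mu(g_1)=-c_1h^2+O(h^{5/2}).
\]
Hence the total variation bound in Theorem~\ref{thm3} fails with any exponent larger than $2$.
\end{proposition}

\begin{proof}
Taylor expansion gives $E_h=h^3\mathcal E+O(h^4)$, where
\[
\mathcal E=-\tfrac1{12}D^3U[\bp,\bp,\bp]+\tfrac14D^2U[\nabla U,\bp].
\]
Let $\mathsf P_h$ be the transition operator of GLA. Expand $\mathcal E\circ\theta_h$ in $h$. The coefficients are polynomials in $\bp$, and their averages under $\psi_h$ are polynomials in $\alpha$. This yields
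\[
\mathsf P_h\mathcal E-\mathcal E=\sum_{j=1}^3h^j\int_\T g_j\circ\tau_x\,dx+\text{remainder},
\]
where the $g_j$ have finite range and polynomial growth and do not depend on $h$ or on large $N$. By Lemma~\ref{local}, the remainder has mean $O(h^4V)$ under $\mu_h^N$.

For fixed $N$, preservation of volume gives
\[
\mu^N(\mathsf P_h\mathcal E-\mathcal E)=\mu^N\big((\mathcal E\circ\theta_h)(1-e^{-E_h})\big)=h^3\mu^N(\mathcal E^2)+O_N(h^4).
\]
So $\mu^N(g_1)=\mu^N(g_2)=0$ and $V\mu^N(g_3)=\mu^N(\mathcal E^2)$. Projection onto Hermite polynomials of degree three gives $\mu^N(\mathcal E^2)\ge c\sum_i\mu^N(|\nabla_i^3U|^2)$.

By Lemma~\ref{fisher}, $\mu_h^N\to\mu^N$ as $h\to0$ at fixed $N$. Theorems~\ref{thm1} and \ref{thm3} then show that $\mu^N\to\mu$ on local observables of polynomial growth. Thus $\mu(g_1)=\mu(g_2)=0$, and
\[
c_1:=\mu(g_3)\ge c\,\mu\big(|\nabla_x^3W(0,\cdot)|^2\big).
\]
The right side is positive. Otherwise, since $\mu$ has full support, each $W(\cdot,\omega)$ would be a bounded polynomial and the force would vanish.

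Stationarity gives $\mu_h^N(g_1)=-h\mu_h^N(g_2)-h^2\mu_h^N(g_3)+O(h^3)$. Apply Theorem~\ref{thm3} with $\varepsilon=1/4$ to $g_2$ and $g_3$ to obtain the expansion. By truncation, a total variation bound with an exponent larger than $2$ would give an error $o(h^2)$ for $g_1$ when $N$ is large. This contradicts the expansion.
\end{proof}

\section{Conclusion}

The finite-dimensional estimate of \cite{BoOw} divides a local energy error by a rate of convergence to equilibrium. For a fluid that rate vanishes with the volume, and the proof above does not use it. It uses the following properties:
\begin{enumerate}
\item the integrator preserves volume and has order $p$;
\item each of its stages conserves momentum locally;
\item every translation-invariant Gibbs state has an isotropic stress that increases with the activity;
\item the Gibbs state at the simulated density is strongly mixing in space.
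\end{enumerate}
With these, the order of the variational integrator remains the order of the sampling error in the thermodynamic limit.

\section{Appendix}

\subsection{Expansion of Local Observables}

\begin{lemma}\label{expansion}
Assume \ref{A1} and \ref{A3}. Let $g$ be a function of the positions with range $\ell$ and $|g|\le1+\omega(B_\ell)$. There are test kernels $\phi_m$, of range $C(\ell+m)$ and with $|\phi_m|\le C_\ell2^{-m}$, such that
\[
g-\mu(g)=\sum_{m\ge0}(\sT\phi_m-\bar z\,\sI\phi_m),
\]
with uniform convergence. If $|g|\le1$, one can take $C_\ell=C\ell^d$.
\end{lemma}

\begin{proof}
Write $\pi_\Lambda=\pi_\Lambda^{\bar z}$.

\emph{One cube.} Let $f$ have finite range and satisfy $\pi_\Lambda f=0$. For $y\in\Lambda^m$ write $\delta_y=\sum_j\delta_{y_j}$. With $k=\omega(\Lambda)$, set
\[
\phi(x,\omega)=1_\Lambda(x)\sum_{m\ge0}\frac{\bar z^m\,k!}{(k+m+1)!}\int_{\Lambda^m}f(\omega+\delta_x+\delta_y)\,e^{U_\Lambda(\omega)-U_\Lambda(\omega+\delta_x+\delta_y)}\,dy .
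\]
Let $J_m=\int_{\Lambda^m}f(\omega+\delta_y)\,e^{U_\Lambda(\omega)-U_\Lambda(\omega+\delta_y)}\,dy$. Then
\[
\sT\phi=1_{k\ge1}\sum_{m\ge0}\frac{\bar z^mk!}{(k+m)!}J_m,\qquad \bar z\,\sI\phi=\sum_{m\ge1}\frac{\bar z^mk!}{(k+m)!}J_m .
\]
For $k=0$ the first sum is a multiple of $\pi_\Lambda f=0$, so the indicator may be dropped. Since $U_\Lambda$ is bounded and $k!/(k+m)!\le1/m!$, we obtain
\begin{equation}\label{onecube}
f=\sT\phi-\bar z\,\sI\phi,\qquad|\phi|\le C_\Lambda\sup_\omega\frac{|f(\omega)|}{1+\omega(\Lambda)} .
\end{equation}
Taking $\Lambda\supset B_\ell$ and $f=g-\pi_\Lambda g$ reduces the lemma to the bounded function $\pi_\Lambda g$. So assume $|g|\le1$.

\emph{Contraction.} Consider a periodic array of cubes of integer side $M$, separated by corridors of width $3$. The kernels $\pi_\Lambda$ of these cubes commute. Let $\Gamma_j$ be their product for the $j$th lattice translate of the array. Only finitely many factors act on a function of finite range. Let $\Gamma$ be the average of the $\Gamma_j$.

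Let $\operatorname{osc}_{\mathsf c}g$ be the largest change of $g$ under a modification inside the cell $\mathsf c$, and put $|||g|||=\sum_{\mathsf c}\operatorname{osc}_{\mathsf c}g\le C\ell^d$. If $\mathsf c$ lies in a cube of the array, then $\operatorname{osc}_{\mathsf c}\Gamma_jg=0$. If $\mathsf c$ lies in a corridor, a modification there affects at most $2^d$ cubes. By {\bf M1}, the two laws in each of these can be coupled so that, with probability at least $1-M^{-d}$, they agree beyond distance $C\log M$ from $\mathsf c$. Hence
\[
\operatorname{osc}_{\mathsf c}\Gamma_jg\le\sum_{\mathsf c'}\Big(1_{\operatorname{dist}(\mathsf c,\mathsf c')\le C\log M}+M^{-d}\,1_{\operatorname{dist}(\mathsf c,\mathsf c')\le CM}\Big)\operatorname{osc}_{\mathsf c'}g .
\]
Each cell lies in a corridor for a fraction at most $3d/M$ of the translates. So $|||\Gamma g|||\le CM^{-1}(\log M)^d\,|||g|||$. Fix $M$ so that this factor is at most $1/2$. Every Gibbs measure $\mu$ at activity $\bar z$ is preserved by $\Gamma$, and therefore
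\[
\sup|\Gamma^mg-\mu(g)|\le C\ell^d2^{-m}.
\]
In particular $\mu$ is unique, and hence translation-invariant.

\emph{Summation.} We have $g-\mu(g)=\sum_m(\Gamma^mg-\Gamma^{m+1}g)$. Each difference $\Gamma^mg-\Gamma_j\Gamma^mg$ telescopes into terms $f-\pi_\Lambda f$, one for each cube that meets the range of $\Gamma^mg$. These terms have range $C(\ell+m)$ and are bounded by $C\ell^d2^{-m}$. Apply \eqref{onecube} to each of them. The resulting kernels have disjoint supports in $x$. Summing over the cubes and averaging over $j$ gives $\phi_m$.
\end{proof}

\subsection{Pressure and Virial}

Define
\[
\cP(z)=\cP(z,u)=\lim_{\Lambda\uparrow\R^d}\frac1{|\Lambda|}\log\sum_{m\ge0}\frac{z^m}{m!}\int_{\Lambda^m}e^{-U_\Lambda(\delta_y)}\,dy .
\]
The energy density is bounded and has finite range, so a change of boundary condition changes the energy only by a surface term. Tiling with large cubes shows that the limit exists along dilates of any parallelepiped and does not depend on its shape. The following facts are classical in related settings \cite{Va}. They require no mixing hypothesis at the activity $z$.

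\begin{lemma}\label{pressure}
There are $c_0,C>0$ such that $c_0(z'-z)\le\cP(z')-\cP(z)\le C(z'-z)$ for $0\le z\le z'$. Every translation-invariant Gibbs measure $\mu'$ at an activity $z\ge0$ satisfies
\[
\mu'(n\Id+v)=\cP(z)\Id,\qquad \sgn(z-\bar z)\,(\mu'(n)-\rho)\ge c_0|z-\bar z| .
\]
\end{lemma}

\begin{proof}
At $z=0$ the Gibbs measure has no particles and the claims about it are clear. Since $W$ is bounded, $0\le\cP(z)\le Cz$. Now let $z,z'>0$, and let $u'$ be another bounded energy density of finite range. The Gibbs property gives
\[
\mu'\Big[(z'/z)^{\omega(\Lambda)}e^{-\int_\Lambda(u'-u)(\tau_x\omega)dx}\Big]=e^{|\Lambda|(\cP(z',u')-\cP(z,u))+o(|\Lambda|)} .
\]
By Jensen's inequality,
\begin{equation}\label{tangent}
\cP(z',u')-\cP(z,u)\ge\mu'(n)\log(z'/z)-\mu'(u'-u).
\end{equation}

For a matrix $A$ near $\Id$, take $z'=z\det A$ and $u'(\omega)=(\det A)\,u(A\omega)$. A linear change of variables shows that $\cP(z',u')=(\det A)\,\cP(z,u)$. Both sides of \eqref{tangent} are then differentiable in $A$ and vanish at $A=\Id$, so their derivatives agree there. This gives
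\[
\cP(z)\Id=\mu'(n)\Id-\mu'\Big(u\,\Id+\sum_{y\in\omega}\partial_yu\otimes y\Big).
\]
By translation invariance and $\int\chi=1$, the right side is $\mu'(n\Id+v)$.

With $u'=u$, \eqref{tangent} says that $\mu'(n)$ is a subgradient at $\log z$ of the convex function $\lambda\mapsto\cP(e^\lambda)$. Also $\mu'(n)=z\mu'(e^{-W(0,\cdot)})$ lies between $z/C$ and $Cz$. This proves the bounds on the increments of $\cP$.

Finally, the second $\lambda$-derivative of the logarithm of the partition function is the variance of $\omega(\Lambda)$. Condition on the configuration outside $c|\Lambda|$ cells at mutual distance at least $3$. The counts in these cells become independent, with laws comparable to the Poisson law. So the variance is at least $c|\Lambda|$ for $z\in[\bar z/2,2\bar z]$, and $\cP(e^\lambda)$ is uniformly convex on that range. Since $\rho$ is a subgradient at $\log\bar z$, the last inequality of the lemma holds there. It extends to all $z$ by monotonicity of subgradients and the bound $\mu'(n)\ge z/C$.
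\end{proof}

\end{document}
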